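\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{cite}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\eoe}{\unskip\hfill$\diamond$}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gr}{\operatorname{graph}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
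\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title{Fixed points of quasi-Hamiltonian group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group with an invariant inner product on its Lie algebra. It is shown that a subgroup of $G$ has a fixed point on every compact quasi-Hamiltonian $G$-space if and only if it is conjugate into the torus fixed by the isometric symmetries of the Dynkin diagram. In particular, the maximal torus of a simple group always has a fixed point precisely when the diagram has no symmetry. As applications, we obtain a sharp bound on the kernel of the characteristic homomorphism in equivariant cohomology, an obstruction to changing the group by reduction, and a fixed point theorem for Hamiltonian loop group spaces.
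\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

Let $G$ be a compact connected Lie group with maximal torus $T$. On a compact Hamiltonian $G$-manifold the torus $T$ always has a fixed point, because a generic component of the moment map attains its maximum. The quasi-Hamiltonian $G$-spaces of Alekseev, Malkin and Meinrenken \cite{AMM} have moment maps with values in $G$ itself, and there is no such function to maximize. When $G$ is a torus, they are the symplectic manifolds with torus-valued moment map of McDuff \cite{McDuff}, and the action may well be free. The role of fixed points in that case has a long history (e.g., see \cite{Frankel,McDuff,Tolman,HK}). When $G$ is simply connected, on the other hand, much of the Hamiltonian theory survives, including convexity \cite{MW,AMM} and a form of Kirwan surjectivity \cite{BTW}. Moreover, $T$ has fixed points in the familiar examples: conjugacy classes, the fused double $G\times G$, and the spheres and quaternionic projective spaces of \cite{HJS,Eshmatov}.

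The present paper determines which subgroups of $G$ have a fixed point on \emph{every} compact quasi-Hamiltonian $G$-space. We have not found this question answered, or explicitly posed, in the literature. The best previous result known to us is a consequence of the localization formula of Alekseev, Meinrenken and Woodward \cite{AMW1,AMW2}: the one-parameter subgroup generated by $\rho$, the half sum of the positive roots, has a fixed point. For every non-abelian $G$, whatever its rank, this gives a subgroup with a one-dimensional Lie algebra.

\bigskip

To describe the answer, recall that the notion of a quasi-Hamiltonian $G$-space depends on an invariant inner product on $\g$. Let $\Gamma$ be the group of those permutations of the simple roots that preserve their inner products, and let $S\subset T$ be the torus whose Lie algebra is the $\Gamma$-fixed part of the span of the roots. We show in Theorem \ref{t:main} that
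\begin{quote}
\emph{a subgroup $H\subset G$ has a fixed point on every compact quasi-Hamiltonian $G$-space if and only if $H$ is conjugate to a subgroup of $S$.}
\end{quote}
For $G$ simple of type $A_1$, $B_n$, $C_n$, $G_2$, $F_4$, $E_7$ or $E_8$ we have $S=T$, so the Hamiltonian fixed point theorem holds without change. For all other simple groups it fails, and the largest torus that is guaranteed a fixed point has dimension
\[
\lceil n/2\rceil \ \text{ for } A_n, \qquad 2 \ \text{ for } D_4, \qquad n-1 \ \text{ for } D_n\ (n\geq 5), \qquad 4 \ \text{ for } E_6.
\]
If $G$ is not simple, the answer depends on the inner product. For instance, the maximal torus of $SU(2)\times SU(2)$ always has a fixed point if and only if the two factors are scaled differently (Example \ref{eg:su2su2}).

The `only if' part comes from a single example, a fusion product of twisted conjugacy classes in the sense of \cite{BY,Meinrenken} (Proposition \ref{p:extremal}). For the `if' part, we apply the result of \cite{AMW1,AMW2} to the fixed point sets of elements of $T$, which are quasi-Hamiltonian spaces for the corresponding centralizers. (These fixed point sets are also central to \cite{AMW3}.) The outcome is a rule that produces new infinitesimal symmetries with a common zero out of given ones (Proposition \ref{p:closed}). The main work is to prove that every finite union of subspaces of $\ft$ obeying this rule contains the Lie algebra of $S$ (Theorem \ref{t:roots}). The first steps follow Kostant's cascade of orthogonal roots \cite{Kostant}. The cascade does not suffice for $D_6$, for $E_7$, or for reducible root systems. In the last two cases we iterate orthogonal projections, and use the fact that a compact manifold has only finitely many isotropy algebras.

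As applications, we find the largest possible kernel of the map $H^*(BG;\QQ)\to H^*_G(M;\QQ)$ for a compact quasi-Hamiltonian $G$-space $M$ (Corollary \ref{c:cohomology}). We also show that the cotangent bundle $T^*G$, regarded as the space that restricts Hamiltonian actions to a proper subgroup, has no compact quasi-Hamiltonian counterpart when $G$ is simple (Corollary \ref{c:bimodule}). Finally, we transfer the main theorem to Hamiltonian loop group spaces with proper moment map (Corollary \ref{c:loop}).

\subsection*{Organization of the paper}

\textbf{Section \ref{s:prelim}} fixes notation for root systems and quasi-Hamiltonian spaces. \textbf{Section \ref{s:isotropy}} recalls the localization formula, derives the rule satisfied by the isotropy algebras (Proposition \ref{p:closed}), and constructs the extremal example (Proposition \ref{p:extremal}). \textbf{Section \ref{s:roots}} concerns root systems only, and proves Theorem \ref{t:roots}. In \textbf{Section \ref{s:app}} we deduce the fixed point theorem (Theorem \ref{t:main}) and its corollaries. The case-by-case facts about root systems are collected in Appendix \ref{s:appendix}.

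\section{Preliminaries and notation} \label{s:prelim}

Throughout, inner products are positive definite, and root systems are reduced unless stated otherwise. Let $R$ be a root system in a Euclidean space $V$, which it need not span, with a fixed positive system $R^+$. A subsystem $R'\subset R$ always carries the positive system $R'\cap R^+$. We regard a vector $\alpha\in V$ also as the linear form $\langle\alpha,-\rangle$, and write $\alpha|_U$ for its restriction to a subspace $U$. Two root systems are \emph{isometric} if an isometry of their spans carries one to the other. Such an isometry can be chosen to match the positive systems.

Let $\Gamma(R)$ be the group of isometries of $\spn R$ that permute the simple roots. It preserves $R$ and $R^+$. Set
\[
\fs(R)=(\spn R)^{\Gamma(R)}.
\]
The dimension of $\fs(R)$ is the number of orbits of $\Gamma(R)$ on the simple roots. Since $\fs(R)$ contains $\rho=\frac12\sum_{\alpha\in R^+}\alpha$, no root is orthogonal to $\fs(R)$.

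Let $G$ be a compact connected Lie group with an invariant inner product on $\g$, and let $T$ be a maximal torus. We identify $\ft^*$ with $\ft$ using the inner product. Weights are normalized so that $\mu$ corresponds to the character $\exp\xi\mapsto e^{2\pi i\mu(\xi)}$. Let $R\subset\ft$ be the root system of $G$, and put
\[
\Gamma=\Gamma(R),\qquad \fs=\fs(R),\qquad S=\exp\fs .
\]
The space $\fs$ is spanned by sums of simple coroots, so $S$ is a closed subtorus of $T$. We shall use Borel's theorem that the fixed point group of any automorphism of a compact simply connected Lie group is connected \cite[Th\'eor\`eme 3.4]{Borel}.

For a $G$-manifold $M$ and $\xi\in\g$, let $\xi_M(m)=\frac{d}{du}\big|_{u=0}\exp(-u\xi)\cdot m$. Write $\theta^L,\theta^R$ for the Maurer--Cartan forms of $G$, and $\eta=\frac1{12}\langle\theta^L,[\theta^L,\theta^L]\rangle$.

\begin{definition} \cite{AMM} \label{d:qham}
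A \emph{quasi-Hamiltonian $G$-space} is a non-empty $G$-manifold $M$ with an invariant 2-form $\omega$ and a map $\Phi:M\to G$, equivariant for conjugation, such that
\[
d\omega=-\Phi^*\eta,\qquad \iota_{\xi_M}\omega=\tfrac12\Phi^*\langle\theta^L+\theta^R,\xi\rangle\quad(\xi\in\g),\qquad \ker\omega\cap\ker d\Phi=0 .
\]
\end{definition}

The last condition is equivalent to the non-degeneracy condition of \cite{AMM}; see \cite{BC}. Manifolds have no boundary, but are allowed to have several components, possibly of different dimensions.

Let $Z$ be the identity component of the centre of $G$, and let $G_{sc}$ be the simply connected cover of $[G,G]$. Then $p:\widetilde G=Z\times G_{sc}\to G$ is a finite covering. If $M$ is a quasi-Hamiltonian $G$-space, then
\begin{equation} \label{eq:cover}
\widetilde M=\{(m,a)\in M\times\widetilde G \,:\, \Phi(m)=p(a)\}
\end{equation}
is a quasi-Hamiltonian $\widetilde G$-space, with action $g\cdot(m,a)=(p(g)\cdot m,\,gag^{-1})$, moment map $(m,a)\mapsto a$, and the pullback of $\omega$. The projection $\widetilde M\to M$ is an equivariant finite covering. Hence $\widetilde M$ is compact if $M$ is, and the two spaces have the same isotropy algebras.

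\section{Isotropy algebras of quasi-Hamiltonian spaces} \label{s:isotropy}

This section contains the geometric part of the argument. After recalling the localization formula for the Liouville volume, we show that the isotropy algebras of the $T$-action on a compact quasi-Hamiltonian space obey a rule expressed in terms of the root system alone. We then construct a space whose stabilizers are all conjugate into $S$.

\subsection{Review of the localization formula} \label{ss:loc}

The following is the special case, for the trivial representation, of the Duistermaat--Heckman formula for group-valued moment maps.

\begin{theorem}[Alekseev--Meinrenken--Woodward \cite{AMW1,AMW2}] \label{t:AMW}
Let $G$ be the product of a torus and a compact simply connected group, and let $(M,\omega,\Phi)$ be a compact connected quasi-Hamiltonian $G$-space. Then $M$ carries a canonical volume form, the Liouville form, and its total volume $\operatorname{Vol}(M)>0$ is given by
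\[
\operatorname{Vol}(M)=\sum_F\int_F\frac{\Phi^\rho\, e^{\omega}}{\operatorname{Eul}(\nu_F,2\pi i\rho)} .
\]
Here $F$ runs over the components of the zero set of the vector field $\rho_M$, the function $\Phi^\rho$ is the composition of $\Phi:F\to T$ with the character defined by $\rho$, and $\operatorname{Eul}(\nu_F,-)$ is the $T$-equivariant Euler form of the suitably oriented normal bundle of $F$.
\end{theorem}

All we need from this formula is that the sum cannot be empty. Applying it to a component of the space \eqref{eq:cover}, we obtain the following statement for any compact connected $G$ and any choice of positive roots.

\begin{corollary} \label{c:rho}
On every compact quasi-Hamiltonian $G$-space, the vector field $\rho_M$ has a zero.
\end{corollary}

\subsection{Passing to centralizers} \label{ss:centralizers}

The next fact is standard. We include the short proof.

\begin{lemma} \label{l:fixedset}
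Let $G$ be the product of a torus and a compact simply connected group, let $M$ be a compact quasi-Hamiltonian $G$-space, and let $t\in T$ have a fixed point. Then the centralizer $K$ of $t$ is connected, and the fixed point set $M^t$ is a compact quasi-Hamiltonian $K$-space.
\end{lemma}
\begin{proof}
The group $K$ is connected by Borel's theorem. The set $M^t$ is a compact $K$-invariant submanifold, and $\Phi(M^t)\subset K$ by equivariance. The first two conditions of Definition \ref{d:qham} follow by restriction. For $m\in M^t$, the space $T_mM$ is the direct sum of $T_mM^t$ and the image of $t-1$, and these summands are $\omega$-orthogonal because $\omega$ is invariant. So the kernel of $\omega|_{M^t}$ is contained in $\ker\omega$, which gives the third condition.
\end{proof}

Let $R$ be a root system in $V$. For a subspace $U\subset V$ and a linear form $\lambda\in U^*$, possibly zero, define the subsystem and the vector
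\[
R(U,\lambda)=\{\alpha\in R \,:\, \alpha|_U\in\ZZ\lambda\},\qquad
\rho(U,\lambda)=\tfrac12\sum_{\alpha\in R(U,\lambda)\cap R^+}\alpha .
\]
The vector $\rho(U,\lambda)$ is orthogonal to $\ker\lambda$. It is non-zero if $R(U,\lambda)\neq\emptyset$.

\begin{definition} \label{d:closed}
A subset $X\subset V$ is \emph{$\rho$-closed} for $R$ if it is a non-empty finite union of linear subspaces, and
\begin{equation} \label{eq:rule}
\ker\lambda+\RR\,\rho(U,\lambda)\subset X
\end{equation}
for every subspace $U\subset X$ and every $\lambda\in U^*$.
\end{definition}

We shall often use that a subspace contained in a finite union of subspaces is contained in one of them.

\begin{proposition} \label{p:closed}
Let $G$ be a compact connected Lie group and $M$ a compact quasi-Hamiltonian $G$-space. Then
\[
X(M)=\{\xi\in\ft \,:\, \xi_M \text{ has a zero}\}
\]
is $\rho$-closed for the root system of $G$.
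\end{proposition}
\begin{proof}
The set $X(M)$ is the union of the isotropy algebras $\ft_m$ of the $T$-action, and there are finitely many of these since $M$ is compact. Passing to \eqref{eq:cover} does not change $X(M)$, so we may assume $G=Z\times G_{sc}$.

Let $U\subset X(M)$ be a subspace and $\lambda\in U^*$. Then $U\subset\ft_m$ for some $m\in M$. Let $A$ be the affine space $\lambda^{-1}(1)$ if $\lambda\neq0$, and let $A=U$ if $\lambda=0$. Avoiding countably many proper affine subspaces, choose $\xi\in A$ such that every weight $\mu$ of $T$ with $\mu(\xi)\in\ZZ$ is constant on $A$. Then for every weight $\mu$,
\[
\mu(\xi)\in\ZZ \iff \mu|_U\in\ZZ\lambda .
\]
Put $t=\exp\xi$. The equivalence has two consequences. First, the centralizer $K$ of $t$ has maximal torus $T$ and root system $R(U,\lambda)$. Second, every character of $T$ that is trivial on $t$ is trivial on $\exp(\ker\lambda)$, so that $\exp(\ker\lambda)$ lies in the closure of the group generated by $t$.

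Since $t$ fixes $m$, Lemma \ref{l:fixedset} shows that $M^t$ is a compact quasi-Hamiltonian $K$-space. By Corollary \ref{c:rho} for $K$, the vector field generated by $\rho(U,\lambda)$ vanishes at some point $m'\in M^t$. As $m'$ is also fixed by $\exp(\ker\lambda)$, we get $\ker\lambda+\RR\,\rho(U,\lambda)\subset\ft_{m'}$.
\end{proof}

\begin{example} \label{eg:su2su2}
Let $G=SU(2)\times SU(2)$, with positive roots $\alpha_1,\alpha_2$. Taking $U=0$ in \eqref{eq:rule} gives $\RR\rho\subset X(M)$. Suppose $|\alpha_1|>|\alpha_2|$. For $U=\RR\rho$ and $\lambda=\alpha_1|_U$ we have $R(U,\lambda)=\{\pm\alpha_1\}$, so $\RR\alpha_1\subset X(M)$. Now $U=\RR\alpha_1$ and $\lambda=0$ give $X(M)=\ft$, and thus $T$ has a fixed point. If instead $|\alpha_1|=|\alpha_2|$, the line $\RR\rho$ is itself $\rho$-closed, and the rule gives nothing more. Indeed, on the double of $SU(2)$ \cite{AMM} each factor of $G$ acts freely.
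\eoe
\end{example}

\subsection{A space with small stabilizers} \label{ss:extremal}

Recall that conjugacy classes are quasi-Hamiltonian spaces \cite[Proposition 3.1]{AMM}. Recall also that the product of two quasi-Hamiltonian spaces, with the diagonal action and the moment map $\Phi_1\Phi_2$, is quasi-Hamiltonian for a suitable 2-form; this is the fusion product \cite[Theorem 6.1]{AMM}. Both statements hold for disconnected groups as well, where they are the basis of the theory of twisted moment maps \cite{BY,Meinrenken}.

\begin{proposition} \label{p:extremal}
There is a compact connected quasi-Hamiltonian $G$-space $M_0$ that admits a $G$-equivariant map $M_0\to G/S$.
\end{proposition}
\begin{proof}
We first choose $\sigma\in\Gamma$ with the same orbits on the simple roots as $\Gamma$. For an irreducible root system, $\Gamma$ is trivial, of order two, or the symmetric group on three letters, so such an element $\sigma_0$ exists. For a maximal collection of $k$ mutually isometric components, let $\sigma$ permute them cyclically, in such a way that $\sigma^k$ acts on the first as $\sigma_0$.

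Lift $\sigma$ to a diagram automorphism of $G_{sc}$. This automorphism has finite order and preserves the inner product. It fixes pointwise the torus $S_{sc}\subset G_{sc}$ with Lie algebra $\fs$. In $G_{sc}\rtimes\langle\sigma\rangle$, consider $x=\exp(\xi)\,\sigma$ with $\xi\in\fs$. The fixed space of $\Ad_x$ on $\ft\cap[\g,\g]$ is $\fs$. If the $\sigma$-orbit of a root $\alpha$ has $k$ elements, then $\Ad_x^k$ acts on the root space of $\alpha$ by $c_\alpha e^{2\pi ik\alpha(\xi)}$, with $c_\alpha$ independent of $\xi$. No root vanishes on $\fs$, so we can choose $\xi$ such that none of these numbers equals $1$. The centralizer of $x$ in $G_{sc}$ then has Lie algebra $\fs$, and it equals $S_{sc}$ by Borel's theorem.

Since $\sigma$ commutes with $x$, the conjugacy classes $\calC$ of $x$ and $\calC'$ of $x^{-1}$ are $G_{sc}$-orbits, each isomorphic to $G_{sc}/S_{sc}$. The moment map of their fusion product takes values in $G_{sc}$. Hence $\calC\times\calC'$ is a quasi-Hamiltonian $G_{sc}$-space.

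Next, $Z\times Z$ is a quasi-Hamiltonian $Z$-space, with action $z\cdot(a,b)=(za,b)$, moment map $(a,b)\mapsto b$, and symplectic form $-\langle\pr_1^*\theta^L,\pr_2^*\theta^L\rangle$. Therefore
\[
N=Z\times Z\times\calC\times\calC'
\]
is a compact connected quasi-Hamiltonian $\widetilde G$-space. Projection to the first and third factors is an equivariant map $N\to\widetilde G/S_{sc}$.

An element of the finite central subgroup $\ker p$ that fixes a point of $N$ lies in $S_{sc}$, and so acts trivially on $N$. Thus $M_0=N/\ker p$ is a manifold covered by $N$. The 2-form, the moment map composed with $p$, and the map $N\to\widetilde G/S_{sc}\to G/S$ all descend to $M_0$.
\end{proof}

\section{$\rho$-closed subsets of root systems} \label{s:roots}

This section is devoted to the following Theorem. We first describe four operations on $\rho$-closed sets, and then treat irreducible and reducible root systems in turn.

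\begin{theorem} \label{t:roots}
Let $R$ be a root system in a Euclidean space $V$. Every $\rho$-closed subset of $V$ contains $\fs(R)$.
\end{theorem}

\subsection{Operations on $\rho$-closed sets} \label{ss:operations}

For a subspace $\fa\subset V$, let $R_\fa$ be the subsystem of roots orthogonal to $\fa$.

\begin{lemma} \label{l:operations}
Let $X\subset V$ be $\rho$-closed for $R$.
\begin{enumerate}
\item For every subspace $\fa\subset X$, the set $X_\fa=\{\xi\in\spn R_\fa : \fa+\RR\xi\subset X\}$ is $\rho$-closed for $R_\fa$.
\end{enumerate}
Suppose in addition that $V=\spn R$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The set $X\cap\fs(R)$ is $\rho$-closed for $R$.
\item Let $R'$ be a union of irreducible components of $R$, and $\pr'$ the orthogonal projection onto $\spn R'$. Then $\pr'(X)$ is $\rho$-closed for $R'$.
\item Let $R_1\neq R_2$ be irreducible components of $R$, and let $f:\spn R_1\to\spn R_2$ be an isometry with $f(R_1^+)=R_2^+$. Put $R'=R\setminus R_2$, and define $\Delta:\spn R'\to V$ by $\Delta(\xi)=\xi+f(\xi_1)$, where $\xi_1$ is the component of $\xi$ in $\spn R_1$. Then $\Delta^{-1}(X)$ is $\rho$-closed for $R'$, and $\Delta(\fs(R'))=\fs(R)$.
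\end{enumerate}
\end{lemma}
\begin{proof}
Write $X=\bigcup X_k$ as a finite union of subspaces. The set $X_\fa$ is the union of the spaces $X_k\cap\spn R_\fa$ for which $X_k\supset\fa$. The other three sets are evidently finite unions of subspaces as well. It remains to check \eqref{eq:rule}.

For (1), let $U\subset X_\fa$ and $\lambda\in U^*$. Then $\fa\oplus U\subset X$. Extend $\lambda$ by zero on $\fa$. Since $R(\fa\oplus U,\lambda)=R_\fa(U,\lambda)$, the rule for $X$ gives $\fa+\ker\lambda+\RR\,\rho(U,\lambda)\subset X$, with $\rho(U,\lambda)$ computed in $R_\fa$.

For (2), if $U\subset\fs(R)$, then $R(U,\lambda)\cap R^+$ is $\Gamma(R)$-invariant. Hence $\rho(U,\lambda)\in\fs(R)$.

For (3), let $U'\subset\pr'(X)$ and $\lambda'\in U'^*$. Then $U'\subset\pr'(X_k)$ for some $k$, so $U'=\pr'(U)$ for a subspace $U\subset X_k$. Let $\lambda=\lambda'\circ\pr'$. We have $R(U,\lambda)\cap R'=R'(U',\lambda')$. So $\pr'$ maps $\ker\lambda$ onto $\ker\lambda'$, and maps $\rho(U,\lambda)$ to $\rho(U',\lambda')$.

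For (4), note that $\langle\alpha,\Delta\xi\rangle=\langle\alpha,\xi\rangle$ for $\alpha\in R'$, and $\langle f\alpha,\Delta\xi\rangle=\langle\alpha,\xi\rangle$ for $\alpha\in R_1$. Thus, for $U\subset\Delta^{-1}(X)$ and $\lambda\in U^*$,
\[
R(\Delta U,\lambda\circ\Delta^{-1})=R'(U,\lambda)\cup f\bigl(R'(U,\lambda)\cap R_1\bigr).
\]
The half sum of the positive roots in this set is $\Delta\rho(U,\lambda)$, which proves the rule. Finally, a vector lies in $\fs(R)$ exactly when its component in each irreducible factor $R_i$ lies in $\fs(R_i)$, and its components in isometric factors correspond to one another. This gives $\Delta(\fs(R'))=\fs(R)$.
\end{proof}

We prove Theorem \ref{t:roots} by induction on the rank of $R$, the case $R=\emptyset$ being trivial. By Lemma \ref{l:operations} (1) with $\fa=0$, we may assume $V=\spn R$. In Sections \ref{ss:irred} and \ref{ss:red}, we fix a $\rho$-closed set $X\subset V$ and assume the Theorem for all root systems of smaller rank. Lemma \ref{l:operations} (1) then gives
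\begin{equation} \label{eq:induct}
\fa\oplus\fs(R_\fa)\subset X\qquad\text{for every non-zero subspace }\fa\subset X .
\end{equation}

\subsection{Irreducible root systems} \label{ss:irred}

\begin{proposition} \label{p:irred}
If $R$ is irreducible, then $\fs(R)\subset X$.
\end{proposition}
\begin{proof}
Taking $U=0$ in \eqref{eq:rule} gives $\RR\rho\subset X$. Let $\vartheta$ be the highest root. Every other positive root $\alpha$ satisfies $0<\langle\alpha,\rho\rangle<\langle\vartheta,\rho\rangle$. So for $U=\RR\rho$ and $\lambda=\vartheta|_U$ we have $R(U,\lambda)=\{\pm\vartheta\}$, and hence $\RR\vartheta\subset X$. Writing $R_\vartheta$ for $R_{\RR\vartheta}$, we obtain from \eqref{eq:induct}
\begin{equation} \label{eq:cascade}
\RR\vartheta\oplus\fs(R_\vartheta)\subset X .
\end{equation}
The group $\Gamma(R)$ fixes $\vartheta$ and preserves $R_\vartheta\cap R^+$, so it acts on $\spn R_\vartheta$ through $\Gamma(R_\vartheta)$. The left side of \eqref{eq:cascade} is therefore a subspace of $\fs(R)$. By Table \ref{tab:data}, it has the same dimension as $\fs(R)$ unless $R$ is of type $D_6$ or $E_7$.

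Suppose $R$ is of type $D_6$, with positive roots $e_i\pm e_j$ for $i<j$. Then $\vartheta=e_1+e_2$, and $R_\vartheta$ is of type $A_1\times D_4$, where the factor $A_1$ is $\{\pm(e_1-e_2)\}$. By \eqref{eq:cascade}, $\RR e_1\subset X$. The roots orthogonal to $e_1$ form a system of type $D_5$, and \eqref{eq:induct} gives $\spn(e_1,\dots,e_5)\subset X$. This space is $\fs(R)$.

Suppose $R$ is of type $E_7$, so that $\fs(R)=V$. Number the simple roots as in \cite{Bourbaki}: the diagram is the chain $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_7$, with $\alpha_2$ attached to $\alpha_4$. Then $R_\vartheta$ has simple roots $\alpha_2,\dots,\alpha_7$, and its only non-trivial diagram symmetry exchanges $\alpha_2$ and $\alpha_3$. So \eqref{eq:cascade} says that $X$ contains the hyperplane $(\alpha_2-\alpha_3)^\perp$.

Let $P=\spn(\alpha_1,\alpha_3)$, a plane orthogonal to $\alpha_2$. The roots in $P$ form a system of type $A_2$, and the only other roots in $P\oplus\RR\alpha_2$ are $\pm\alpha_2$. For $w\in P$ put $U_w=(\alpha_2+w)^\perp$. We claim that if $U_w\subset X$ and $\alpha\in P$ is a root with $w\notin\RR\alpha$, then $U_{w'}\subset X$, where $w'$ is the orthogonal projection of $w$ to $P\cap\alpha^\perp$.

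To see this, let $\lambda=\alpha|_{U_w}$. A root $\beta\in R(U_w,\lambda)$ has the form $k\alpha+c(\alpha_2+w)$ with $k\in\ZZ$ and $c\in\RR$. It lies in $P\oplus\RR\alpha_2$, and it is not $\pm\alpha_2$ because $w\notin\RR\alpha$. Hence $\beta\in P$, so $c=0$ and $\beta=\pm\alpha$. By \eqref{eq:rule}, $X$ contains $(U_w\cap\alpha^\perp)+\RR\alpha=U_{w'}$, as claimed.

Start with $w=-\alpha_3$, and apply the claim alternately with $\alpha=\alpha_1$ and $\alpha=\alpha_3$. The vectors $\alpha_1$ and $\alpha_3$ are neither parallel nor orthogonal. So the claim applies at every step, and the resulting vectors $w$ have strictly decreasing length. Thus $X$ contains infinitely many hyperplanes. Being a finite union of subspaces, $X$ equals $V$.
\end{proof}

\subsection{Reducible root systems} \label{ss:red}

We need some notation for an irreducible root system $R$. Let $\bar\alpha$ be the orthogonal projection of $\alpha\in R$ to $\fs(R)$, and set
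\[
\Sigma=\{\bar\alpha:\alpha\in R\},\qquad \Sigma^0=\{a\in\Sigma:2a\notin\Sigma\}.
\]
Then $\Sigma$ is an irreducible root system spanning $\fs(R)$, possibly non-reduced, and $\Sigma^0$ is a reduced irreducible root system with the same lines (see Table \ref{tab:data}). For $a\in\Sigma^0$ and $\nu\in\{a,a/2\}$, let
\[
\rho_\nu=\tfrac12\sum_{\alpha\in R^+,\ \bar\alpha\in\ZZ\nu}\alpha .
\]
This vector is non-zero and $\Gamma(R)$-invariant. It therefore equals its projection to $\fs(R)$, and is a non-zero multiple of $a$. By Proposition \ref{p:recognize}, the root system $\Sigma^0$ together with the numbers $|\langle a,\rho_a\rangle|$ and $|\langle a,\rho_{a/2}\rangle|$ determines $R$ up to isometry.

\begin{proposition} \label{p:red}
If $R$ is reducible, then $\fs(R)\subset X$.
\end{proposition}
\begin{proof}
If two components of $R$ are isometric, the claim follows from Lemma \ref{l:operations} (4) and the induction hypothesis. So assume that the components $R_1,\dots,R_r$, with $r\geq2$, are pairwise non-isometric. Then $\fs(R)=\bigoplus\fs_i$, where $\fs_i=\fs(R_i)$. Write $\Sigma_i^0\subset\fs_i$ for the root system attached to $R_i$ above. By Lemma \ref{l:operations} (2), we may assume $X\subset\fs(R)$.

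Suppose, for a contradiction, that $X\neq\fs(R)$. Then
\begin{equation} \label{eq:nosep}
\fs_i\not\subset X\qquad\text{for all } i .
\end{equation}
Indeed, the roots orthogonal to $\fs_i$ are those of $R\setminus R_i$, so \eqref{eq:induct} with $\fa=\fs_i$ would give $\fs(R)\subset X$.

\medskip
\noindent\emph{Step 1. We have $r=2$, and every subspace of $X$ that projects onto $\fs_1$ or onto $\fs_2$ is the graph of an isomorphism $\fs_1\to\fs_2$.}

Choose $j$ with $\dim\fs_j$ minimal, and let $\fs'=\bigoplus_{i\neq j}\fs_i$. By Lemma \ref{l:operations} (3) and the induction hypothesis, $X$ projects onto $\fs'$. Hence some subspace $U\subset X$ projects onto $\fs'$. Any such subspace can be written uniquely as
\[
U=\fb\oplus\gr(\varphi),\qquad \fb\subset\fs_j,\quad \varphi:\fs'\to\fs_j\cap\fb^\perp \text{ linear}.
\]
Those with $\dim\fb$ maximal are maximal subspaces of $X$, so there are finitely many of them. Among these choose $U$ with $\rank\varphi$ minimal and, subject to this, with the Hilbert--Schmidt norm $\|\varphi\|$ minimal. No root is orthogonal to $U$, since otherwise $U+\RR\,\rho(U,0)$ would be a larger subspace of $X$.

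Let $i\neq j$ and $a\in\Sigma_i^0$, and put $\lambda=a|_U$. Since $U$ projects onto $\fs'$, the roots of $R(U,\lambda)$ outside $R_j$ are the roots $\alpha\in R_i$ with $\bar\alpha=\pm a$. If $R(U,\lambda)$ contains no root of $R_j$, then $\rho(U,\lambda)=\rho_a$, and \eqref{eq:rule} gives
\begin{equation} \label{eq:contract}
\ker\lambda+\RR a=\fb\oplus\gr(\varphi\circ p_a)\subset X ,
\end{equation}
where $p_a$ is the orthogonal projection of $\fs'$ onto $\fs'\cap a^\perp$. Now
\[
\rank(\varphi\circ p_a)\leq\rank\varphi,\qquad \|\varphi\circ p_a\|^2=\|\varphi\|^2-|\varphi(a)|^2/|a|^2 .
\]
So the choice of $U$ forces $\varphi(a)=0$. If, on the other hand, $R(U,\lambda)$ contains a root $\beta\in R_j$, then $\varphi^*\bar\beta=ka$ for an integer $k$, where $\varphi^*$ is the adjoint of $\varphi$. Moreover $\beta$ is orthogonal to $\fb$ but not to $U$, so $k\neq0$. In summary, each $a\in\Sigma_i^0$ lies in one of the two orthogonal subspaces $\ker\varphi$ and $\operatorname{im}\varphi^*$. Since $\Sigma_i^0$ is irreducible and spans $\fs_i$, the whole of $\fs_i$ lies in one of them.

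If $\fs_i\subset\ker\varphi$, then $\fs_i\subset U$, contrary to \eqref{eq:nosep}. Hence $\operatorname{im}\varphi^*=\fs'$, and
\[
\sum_{i\neq j}\dim\fs_i=\rank\varphi\leq\dim\fs_j-\dim\fb .
\]
By the choice of $j$, it follows that $r=2$, $\dim\fs_1=\dim\fs_2$, $\fb=0$, and $\varphi$ is invertible. As $\dim\fb$ was maximal and $\rank\varphi$ was minimal, every subspace of $X$ projecting onto $\fs'$ is the graph of an isomorphism. Since $\dim\fs_1=\dim\fs_2$, this argument applies with either choice of $j$.

\medskip
\noindent\emph{Step 2. If $\gr(\varphi)\subset X$ for an isomorphism $\varphi:\fs_1\to\fs_2$, then $\varphi^*(\Sigma_2^0)=\Sigma_1^0$.}

Let $U=\gr(\varphi)$ and $a\in\Sigma_1^0$. If $R(U,a|_U)$ contained no root of $R_2$, then as in \eqref{eq:contract} the graph of the non-invertible map $\varphi\circ p_a$ would lie in $X$, contrary to Step 1. So $\varphi^*\bar\beta$ is a non-zero integer multiple of $a$ for some $\beta\in R_2$. One of $\bar\beta$ and $2\bar\beta$ lies in $\Sigma_2^0$; call it $b$. Then $\varphi^*b=ka$ for a non-zero integer $k$.

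The same argument, with the two factors exchanged and applied to $b$, gives $a'\in\Sigma_1^0$ with $a'=k'\varphi^*b$ for a non-zero integer $k'$. Thus $a'=kk'a$, and $k=\pm1$ because $\Sigma_1^0$ is reduced. This shows $\Sigma_1^0\subset\varphi^*(\Sigma_2^0)$. The reverse inclusion follows by symmetry.

\medskip
\noindent\emph{Step 3. The root systems $R_1$ and $R_2$ are isometric.}

By Step 1, $X$ contains a subspace $U=\gr(\varphi)$ as in Step 2. Let $b\in\Sigma_2^0$ and $a=\varphi^*b$, so that $a|_U=b|_U$. Let $(\nu,\nu')$ be either $(a,b)$ or $(a/2,b/2)$, and put $\lambda=\nu|_U=\nu'|_U$. Then $\rho(U,\lambda)=\rho_\nu+\rho_{\nu'}$, and \eqref{eq:rule} gives
\[
U'=\ker\lambda+\RR(\rho_\nu+\rho_{\nu'})\subset X .
\]
The space $U'$ projects onto $\fs_1$, because $\ker\lambda$ projects onto $\fs_1\cap a^\perp$ and $\rho_\nu$ is a non-zero multiple of $a$. By Step 1, $U'=\gr(\psi)$ for an isomorphism $\psi$. This map agrees with $\varphi$ on $\fs_1\cap a^\perp$, so $\psi^*b$ is a multiple of $a$. By Step 2, $\psi^*b=\pm a$. Since $\psi(\rho_\nu)=\rho_{\nu'}$, we conclude that
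\[
|\langle b,\rho_{\nu'}\rangle|=|\langle a,\rho_\nu\rangle| .
\]
So the isomorphism $\varphi^*:\Sigma_2^0\to\Sigma_1^0$ preserves both sets of numbers in Proposition \ref{p:recognize}, and $R_1$ is isometric to $R_2$. This contradicts our assumption on the components of $R$.
\end{proof}

Propositions \ref{p:irred} and \ref{p:red} complete the induction, and with it the proof of Theorem \ref{t:roots}.

\section{The fixed point theorem and its applications} \label{s:app}

We now combine the two preceding sections to prove the main theorem. We then give its consequences for equivariant cohomology, for changes of group, and for Hamiltonian loop group spaces.

\subsection{The fixed point theorem} \label{ss:main}

\begin{theorem} \label{t:main}
Let $G$ be a compact connected Lie group with an invariant inner product on its Lie algebra. For a subgroup $H\subset G$, the following are equivalent.
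\begin{enumerate}
\item $H$ has a fixed point on every compact quasi-Hamiltonian $G$-space.
\item $H$ is conjugate to a subgroup of $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M$ be a compact quasi-Hamiltonian $G$-space. By Proposition \ref{p:closed} and Theorem \ref{t:roots}, $\fs\subset X(M)$. So $\fs$ is contained in one of the finitely many isotropy algebras $\ft_m$, and $S$ fixes $m$. If $H\subset gSg^{-1}$, then $H$ fixes $g\cdot m$. Thus (2) implies (1).

Conversely, if $H$ fixes a point of the space $M_0$ of Proposition \ref{p:extremal}, then it fixes a point of $G/S$. Hence it is conjugate to a subgroup of $S$.
\end{proof}

\begin{corollary} \label{c:maxtorus}
The maximal torus has a fixed point on every compact quasi-Hamiltonian $G$-space if and only if $G$ is semisimple, each simple factor is of type $A_1$, $B_n$, $C_n$, $G_2$, $F_4$, $E_7$ or $E_8$, and no two simple factors have isometric root systems.
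\end{corollary}
\begin{proof}
These conditions say that $\spn R=\ft$ and that $\Gamma$ is trivial, i.e., that $S=T$.
\end{proof}

\begin{remark} \label{r:twisted}
The torus $S$ also has a fixed point on every compact \emph{twisted} quasi-Hamiltonian space $M$ \cite{BY,Meinrenken}, whose moment map takes values in a component $G\kappa$ of $G\rtimes\langle\kappa\rangle$ for an isometric automorphism $\kappa$ of finite order. Indeed, the fusion product of $(M,\omega,\Phi)$ with $(M,-\omega,\Phi^{-1})$ is an ordinary quasi-Hamiltonian structure on $M\times M$.
\eoe
\end{remark}

\subsection{Applications} \label{ss:applications}

For a compact Hamiltonian $G$-manifold $M$, the characteristic homomorphism $H^*(BG;\QQ)\to H^*_G(M;\QQ)$ is injective. The quasi-Hamiltonian analogue is as follows.

\begin{corollary} \label{c:cohomology}
Let $M$ be a compact quasi-Hamiltonian $G$-space. The kernel of $H^*(BG;\QQ)\to H^*_G(M;\QQ)$ is contained in the kernel of the restriction $H^*(BG;\QQ)\to H^*(BS;\QQ)$, with equality for $M=M_0$. In particular, the characteristic homomorphism is injective for all $M$ if and only if $S=T$.
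\end{corollary}
\begin{proof}
Recall that $H^*_G(G/S;\QQ)=H^*(BS;\QQ)$. Theorem \ref{t:main} gives an equivariant map $G/S\to M$, which proves the inclusion. The map $M_0\to G/S$ gives the opposite inclusion for $M_0$. If $S=T$, the restriction is injective. If $S\neq T$, take a non-zero weight vanishing on $\fs$. The product of its Weyl group translates is a non-zero element of the kernel.
\end{proof}

For a closed subgroup $K\subset G$, the cotangent bundle $T^*G$ is a Hamiltonian $(G\times K)$-space on which $G$ acts freely, and forming the product with $T^*G$ and reducing by $G$ restricts Hamiltonian $G$-actions to $K$. For $K=G$, the quasi-Hamiltonian counterpart of $T^*G$ is the double \cite{AMM}. Quasi-Hamiltonian actions usually do not restrict to subgroups (\emph{cf}.\ \cite{HJS}). The next Corollary shows that when $G$ is simple and $K$ is a proper connected subgroup, no compact counterpart of $T^*G$ exists.

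\begin{corollary} \label{c:bimodule}
Let $G$ and $K$ be compact connected Lie groups with invariant inner products, and suppose $\g$ is simple. There is a compact quasi-Hamiltonian $(G\times K)$-space on which $G$ acts locally freely if and only if the Lie algebra of $K$ has an ideal isometrically isomorphic to $\g$.
\end{corollary}
\begin{proof}
Let $\fs$ be the subspace attached to $G\times K$. If there is no such ideal, then $\fs\cap\g\neq0$, and by Theorem \ref{t:main} the group $G$ never acts locally freely. If there is such an ideal, then $\fs\cap\g=0$. Every isotropy algebra of the $(G\times K)$-space $M_0$ is conjugate into $\fs$, and so meets the ideal $\g$ trivially.
\end{proof}

Finally, let $G$ be simply connected, and let $LG$ be its loop group, containing $G$ as the constant loops. By \cite[Theorem 8.3]{AMM}, Hamiltonian $LG$-spaces $\calM$ with proper moment map correspond to compact quasi-Hamiltonian $G$-spaces $(M,\omega,\Phi)$. Under this correspondence, $\calM$ is the space of pairs $(m,A)$, where $m\in M$ and $A$ is a connection on the trivial $G$-bundle over the circle with holonomy $\Phi(m)$. A constant loop $g$ acts by $(m,A)\mapsto(g\cdot m,\Ad_gA)$.

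\begin{corollary} \label{c:loop}
Let $G$ be simply connected. A subgroup $H\subset G$ has a fixed point on every non-empty Hamiltonian $LG$-space with proper moment map if and only if it is conjugate to a subgroup of $S$.
\end{corollary}
\begin{proof}
A fixed point in $\calM$ projects to a fixed point in $M$, so the condition is necessary by Theorem \ref{t:main}. Conversely, let $m\in M$ be fixed by $S$. Then $\Phi(m)$ lies in the centralizer of $S$, which is $T$ because no root vanishes on $\fs$. Choose a constant $\ft$-valued connection $A$ with holonomy $\Phi(m)$. Then $(m,A)$ is fixed by $S$.
\end{proof}

\appendix

\section{Root system data used in the proof of Theorem \ref{t:roots}} \label{s:appendix}

Table \ref{tab:data} lists the data for irreducible root systems that were used in Section \ref{s:roots}. We use the conventions $B_1=C_1=A_1$ and $D_3=A_3$, and $A_k$ is empty for $k\leq0$.

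\begin{table}[ht]
\[
\begin{array}{l|c|c|c|c|c}
R & \dim\fs(R) & R_\vartheta & \dim\fs(R_\vartheta) & \Sigma & \Sigma^0\\ \hline
A_{2n-1}\ (n\geq1) & n & A_{2n-3} & n-1 & C_n & C_n\\
A_{2n}\ (n\geq1) & n & A_{2n-2} & n-1 & BC_n & C_n\\
B_n\ (n\geq3) & n & A_1\times B_{n-2} & n-1 & B_n & B_n\\
C_n\ (n\geq2) & n & C_{n-1} & n-1 & C_n & C_n\\
D_4 & 2 & A_1\times A_1\times A_1 & 1 & G_2 & G_2\\
D_6 & 5 & A_1\times D_4 & 3 & B_5 & B_5\\
D_n\ (n=5,\ n\geq7) & n-1 & A_1\times D_{n-2} & n-2 & B_{n-1} & B_{n-1}\\
E_6 & 4 & A_5 & 3 & F_4 & F_4\\
E_7 & 7 & D_6 & 5 & E_7 & E_7\\
E_8 & 8 & E_7 & 7 & E_8 & E_8\\
F_4 & 4 & C_3 & 3 & F_4 & F_4\\
G_2 & 2 & A_1 & 1 & G_2 & G_2
\end{array}
\]
\caption{Roots orthogonal to the highest root, and restricted roots.} \label{tab:data}
\end{table}

The simple roots of $R_\vartheta$ are the simple roots of $R$ that are not joined to the extra node of the extended Dynkin diagram \cite{Bourbaki}. For $R=B_3$, the two factors of $R_\vartheta$ have different root lengths, so they are not isometric.

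The last two columns are the usual foldings (e.g., see \cite[Chapter 13]{Carter}). For $A_{N-1}$, the space $\fs(R)$ is given by $x_i=-x_{N+1-i}$. The restricted roots are $\pm x_i\pm x_j$ and $\pm2x_i$ for distinct $i,j\leq N/2$, together with $\pm x_i$ when $N$ is odd. For $D_n$ with $n\geq5$, the space $\fs(R)$ is given by $x_n=0$, and the restricted roots are $\pm x_i\pm x_j$ and $\pm x_i$ for distinct $i,j<n$.

\begin{proposition} \label{p:recognize}
Let $R_1$ and $R_2$ be irreducible root systems. Suppose there is a linear isomorphism $\fs(R_1)\to\fs(R_2)$ that carries $\Sigma_1^0$ onto $\Sigma_2^0$ and preserves the two functions $a\mapsto|\langle a,\rho_a\rangle|$ and $a\mapsto|\langle a,\rho_{a/2}\rangle|$. Then $R_1$ and $R_2$ are isometric.
\end{proposition}
\begin{proof}
Let $R$ be irreducible and $a\in\Sigma^0$. The roots $\alpha$ with $\bar\alpha=a$ are all positive or all negative, since $\langle\alpha,\rho\rangle=\langle a,\rho\rangle$. If $\alpha\neq\beta$ are two of them, then neither $\alpha-\beta$ nor $\alpha+\beta$ is a root, as their projections $0$ and $2a$ are not in $\Sigma$. Hence $\alpha$ and $\beta$ are orthogonal, and
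\[
|\langle a,\rho_a\rangle|=|\langle\alpha,\rho_a\rangle|=\tfrac12|\alpha|^2\qquad\text{whenever }\bar\alpha=a .
\]
If $a/2\notin\Sigma$, then $\rho_{a/2}=\rho_a$. If $a/2\in\Sigma$, then $R$ is of type $A_{2n}$ and $a=\pm2x_i$. In this case the roots projecting into $\ZZ(a/2)$ form a system of type $A_2$ whose highest root $\alpha$ projects to $\pm a$. Thus $\rho_{a/2}=\alpha$, and $|\langle a,\rho_{a/2}\rangle|=|\alpha|^2=2|\langle a,\rho_a\rangle|$.

The given data therefore determine the type of $\Sigma$ and the length of a long root of $R$. They also determine whether $R$ is simply laced. Indeed, if $R$ is simply laced the first function is constant, while if it is not, then $\Sigma^0=R$ and the first function takes two values. In Table \ref{tab:data}, distinct simply laced types have distinct types $\Sigma$, and so do distinct non-simply laced types. Hence $R_1$ and $R_2$ have the same type and the same root lengths.
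\end{proof}

\end{document}
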